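\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\vpar}{\mathsf{v}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\supp}{\operatorname{supp}}
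\newcommand{\Rep}{\mathrm{Rep}}

\title[A Satake equivalence for infinite Coxeter groups]{Asymptotic bicategories of lowest cells and a Satake equivalence for infinite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine Lusztig's asymptotic bicategory of the lowest two-sided cell for a large class of Coxeter groups, which includes all even and all two-dimensional groups, all compact hyperbolic simplex groups and $E_{10}$. It is a graph product of Temperley--Lieb categories and of representation categories of Langlands dual groups of affine parabolic subgroups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a finite Coxeter group, the simple birepresentations of Soergel bimodules are governed by Lusztig's asymptotic categories \cite{MMMTZ}. Mackaay, Miemietz and Vaz \cite{MMV} have recently begun to extend this theory to infinite Coxeter groups, for cells containing the longest element of a finite parabolic subgroup. To turn such a reduction into a classification, one has to know what the asymptotic categories are.

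For affine Weyl groups, the answer is given in \cite{Be,BO}. Its most basic instance concerns the lowest two-sided cell. There the asymptotic category consists of representations of the Langlands dual group, by the geometric Satake equivalence \cite{MV}. These results rely on loop groups, which have no counterpart in indefinite type. Even for universal Coxeter groups, the description of the asymptotic category is stated in \cite{MMV} as a conjecture.

In this paper, we extend the Satake equivalence to indefinite type. Let $(W,S)$ be a Coxeter system of finite rank, and let $N$ be the largest number of reflections in a finite parabolic subgroup. Chen and Hu \cite{CH} proved that Lusztig's $\mathtt{a}$-function is bounded. Hu and Xue \cite{HX} proved that its maximum is $N$, and they report independent proofs by Tang and by Gan, Tang and Xie. The elements of $\mathtt{a}$-value $N$ form the lowest two-sided cell $\J$. We describe its asymptotic bicategory $\cA_\J$ by generators and relations.

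We now explain the answer. Call $I\subseteq S$ {\em special} if $W_I$ is finite with $N$ reflections. For $T\subseteq S$, let $T^\perp$ be the set of elements of $S\setminus T$ commuting with $T$. Call $T$ {\em active} if it is connected, $W_T$ is infinite, and $T\cup T^\perp$ contains a special subset. An active subset of affine type contributes its own Satake category to $\cA_\J$. Any other active subset contributes a family of Temperley--Lieb categories, indexed by certain indecomposable double cosets which we call {\em atoms}. Our main result, Theorem~\ref{thm:main}, says that $\cA_\J$ is the graph product of these factors. This means that they generate $\cA_\J$, that factors coming from orthogonal subsets of $S$ commute, and that there are no further relations. Theorem~\ref{thm:ring} gives the corresponding multiplication rule for the based ring of $\J$.

Both theorems are proved under the following hypothesis.

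\begin{itemize}
\item[$(*)$] If $T$ is active, is not of affine type and has no label $\infty$, then the special subsets of $(W_T,T)$ have no component of type $A_n$ with $n\geq 3$, $D_n$ with $n$ odd, or $E_6$.
\end{itemize}

It holds for all even Coxeter groups, all two-dimensional ones, all graph products of finite and affine ones, all compact hyperbolic simplex groups, and $E_{10}$. It fails, for instance, for the diagram $\widehat{A}_2$ with one extra node attached by a simple edge. We expect that $(*)$ is unnecessary, but we have not been able to remove it. It enters only through Lemma~\ref{lem:good}. We do not treat other cells, and we do not compute the Temperley--Lieb parameters in general.

The difficulty is to show that a subset of indefinite type creates no relations, even when all its labels are finite and there is no splitting over a tree. This amounts to finding the cases of equality in the bound of \cite{HX}. Our first step is to refine each leading structure constant by an {\em angle}, which is an element of a finite Coxeter group. Angles multiply in the $0$-Hecke monoid. Since a power of any element of full support in this monoid is the longest element, one unexpected term in a product forces further relations. The second step iterates this to build an infinite {\em ladder} of relations. The third step uses the root system to show that ladders exist only in affine groups and in direct products.

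The based ring of the lowest cell was determined by Xi \cite{Xi} in affine type, and was studied by Xie \cite{Xie} for complete Coxeter graphs. Temperley--Lieb categories were related to Soergel bimodules for dihedral and universal groups in \cite{El,EL}, and free fusion rules appear for the subregular cell in \cite{Xu}. Our angles are modelled on the initial directions of Littelmann paths \cite{Li}, as used by Pittie and Ram \cite{PR}. The treatment of ladders is in the spirit of Caprace's work on parallel walls \cite{Ca}. We do not use the reduction theorems of \cite{MMV}.

{\bf Outline of the article.} In Section~\ref{sec:cell}, we recall the results of \cite{HX} and derive the combinatorics of the lowest cell from them. Angles are introduced in Section~\ref{sec:angles} and ladders in Section~\ref{sec:ladders}. These three sections apply to every Coxeter group of finite rank. We prove the multiplication rule in Section~\ref{sec:rule} and lift it to the asymptotic bicategory in Section~\ref{sec:cat}. Section~\ref{sec:ex} treats hyperbolic and universal Coxeter groups.

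\section{The lowest two-sided cell}\label{sec:cell}

Throughout, $S$ is finite and non-empty. A subset $I\subseteq S$ is {\em spherical} if $W_I$ is finite, and then $w_I$ denotes the longest element of $W_I$. We write $\rL(w)$ and $\rR(w)$ for the descent sets of $w$, and ${}^IW$ and $W^I$ for the sets of minimal coset representatives. We say that $x$ is a {\em prefix} of $w$, written $x\leq w$, if $\ell(w)=\ell(x)+\ell(x^{-1}w)$. Suffixes are defined similarly. The Bruhat order is denoted by $\preceq$.

\subsection{Leading structure constants}

Let $H_w$ be the standard basis of the Hecke algebra, with $H_s^2=(\vpar-\vpar^{-1})H_s+1$, and write $H_xH_y=\sum_z f_{x,y,z}H_z$. The $f_{x,y,z}$ lie in $\mathbb{N}[\vpar-\vpar^{-1}]$, so their leading terms never cancel. They satisfy
\begin{equation}\label{eq:sym}
f_{x,y,z}=f_{y,z^{-1},x^{-1}}=f_{y^{-1},x^{-1},z^{-1}}.
\end{equation}
Write $[\vpar^k]$ for the coefficient of $\vpar^k$. Expanding along a reduced expression for $u$ gives
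\begin{equation}\label{eq:top}
\deg f_{w,u,w'}\leq \ell(u),\qquad
[\vpar^{\ell(u)}]f_{w,u,w'}=\begin{cases}1&\text{if } w=w' \text{ and } u\in W_{\rR(w)};\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5 and Proposition 4.1]{HX}}]\label{thm:HX}\leavevmode
\begin{enumerate}[(a)]
\item We have $\deg f_{x,y,z}\leq N$ for all $x,y,z\in W$.
\item Let $p\neq e$. Suppose that, for each $s\in\rR(p)$, there are $x,z\in W$ with $\deg f_{x,p,z}=N$ and $\deg f_{x,ps,z}=N-1$. Then $\rR(p)$ is special.
\end{enumerate}
\end{theorem}

Put $\gamma(x,y;z)=[\vpar^N]f_{x,y,z}\in\mathbb{N}$. This is also the coefficient of $\vpar^N$ in the corresponding structure constant of the Kazhdan--Lusztig basis. Thus $\J$ is the set of elements occurring in some non-zero $\gamma(x,y;z)$, and the based ring of $\J$ has multiplication
\[
t_xt_y=\sum_z\gamma(x,y;z)\,t_z .
\]
If $s\in\rR(x)\setminus\rL(y)$, then $\deg H_xH_{sy}>\deg H_xH_y$. Together with \eqref{eq:sym}, this shows that
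\begin{equation}\label{eq:desc}
\gamma(x,y;z)\neq0\quad\Longrightarrow\quad \rR(x)=\rL(y),\quad \rL(x)=\rL(z),\quad \rR(y)=\rR(z).
\end{equation}

\begin{lemma}\label{lem:reduced}
Let $I$ be special, $x\in W^I$, $y\in{}^IW$ and $u\in W_I$. Then $\deg H_xH_uH_y\leq N-\ell(u)$. In particular, $\ell(xw_Iy)=\ell(x)+N+\ell(y)$.
\end{lemma}

\proof
We have $H_{xw_I}H_{w_Iy}=\sum_u f_{w_I,w_I,u}H_xH_uH_y$, and $f_{w_I,w_I,u}$ is monic of degree $\ell(u)$ by \eqref{eq:sym} and \eqref{eq:top}. Now apply Theorem~\ref{thm:HX}(a). The last claim follows because a product $H_aH_b$ has positive degree unless $\ell(ab)=\ell(a)+\ell(b)$.
\endproof

If $\rR(x)=\rL(y)=I$ is special, we define $x\circ y=xw_Iy$. By Lemma~\ref{lem:reduced} and its proof, this element has prefix $x$ and suffix $y$, and
\begin{equation}\label{eq:lead}
t_xt_y=t_{x\circ y}+\text{terms of smaller length}.
\end{equation}
By \eqref{eq:top}, we also have $t_xt_{w_I}=t_x$ and $t_{w_I}t_y=t_y$.

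A prefix $p$ of $w$ is {\em special} if $\rR(p)$ is special. In that case $w=p\circ m$ for a unique $m$, and so $w\in\J$. The map $p\mapsto m^{-1}$ is an order-reversing bijection from the special prefixes of $w$ to those of $w^{-1}$.

\begin{lemma}\label{lem:prefix}
Every $w\in\J$ has a least and a greatest special prefix. If $p$ is the least one and $w=p\circ m$, then
\[
t_wt_y=\sum_z\gamma(m,y;z)\,t_{p\circ z}\qquad\text{for all }y\in\J .
\]
\end{lemma}

\proof
For $s\in\rL(w)$, the difference $f_{w,y,z}-f_{sw,y,sz}$ equals $(\vpar-\vpar^{-1})f_{sw,y,z}$ if $s\in\rL(z)$, and is zero otherwise. Suppose that $\rL(w)$ is not special. Theorem~\ref{thm:HX}(b), applied to $w^{-1}$, then gives an $s\in\rL(w)$ such that $\gamma(w,y;z)=\gamma(sw,y;sz)$ for all $y,z$. In particular, $sw\in\J$.

Iterating, we obtain a length-additive factorization $w=am$ such that $I=\rL(m)$ is special and $\gamma(w,y;az)=\gamma(m,y;z)$ for all $y,z$. This is the required formula for $p=aw_I$.

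If $w=p'\circ m'$, then $t_{p'}$ occurs in $t_wt_{m'^{-1}}$ by \eqref{eq:lead} and \eqref{eq:sym}. The formula shows that $p\leq p'$, so $p$ is the least special prefix. The greatest one is obtained by considering $w^{-1}$.
\endproof

\subsection{The category of special double cosets}

Let $\M=\M(W)$ be the set of $x\in W$ for which both $\rL(x)$ and $\rR(x)$ are special. These are the longest elements of the double cosets of pairs of special parabolic subgroups. We regard $x$ as an arrow with source $\rL(x)$ and target $\rR(x)$. Then $\M$ is a cancellative category under $\circ$. Its identities are the $w_I$, all of which we denote by $\one$. We write $x^*=x^{-1}$ and $|x|=\ell(x)-N$, so that $|x\circ y|=|x|+|y|$. An {\em atom} is an element $x\neq\one$ which is not a composite of two non-identities.

From now on, prefixes and suffixes of elements of $\M$ are taken in $\M$, unless stated otherwise. Two elements $x,y\in\M$ with the same source have a meet $x\wedge y$, namely the greatest special prefix of their meet in the weak order of $W$. If they have a common upper bound, they therefore also have a join $x\vee y$. By Lemma~\ref{lem:prefix}, this is their join in the weak order of $W$. In particular, it lies in every standard parabolic subgroup containing $x$ and $y$.

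For $x\in\M$, let $T(x)$ be the union of the non-spherical components of the support of $x$. Special subsets are maximal spherical subsets. Hence $\supp x=T(x)\cup\rL(x)=T(x)\cup\rR(x)$, and $T(x)\neq\emptyset$ for $x\neq\one$. If $T\cup T^\perp$ contains a special subset, then
\begin{equation}\label{eq:product}
\M\cap W_{T\cup T^\perp}=\M(W_T)\times\M(W_{T^\perp}),
\end{equation}
and the structure constants factor accordingly. We write $x_T$ for the first component of $x$. It follows that $T(y)$ is connected, and so active, for every atom $y$. We call $y$ {\em affine} if $T(y)$ is of affine type.

\begin{example}\label{ex:affine}
Let $W$ be irreducible affine. The special subsets correspond to the special vertices of the fundamental alcove. The arrows with a given source correspond to the special points in a closed Weyl chamber, that is, to dominant weights. Composition is addition, and the atoms are the fundamental weights.
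\end{example}

\subsection{Sectors}

Let $\Phi$ be the root system of the geometric representation, with $\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{st})$, and put $\Pi_I=\{\alpha_s\mid s\in I\}$. We identify elements of $W$ with chambers of the Tits cone, so that a root $\beta$ is positive on $c$ if $c^{-1}\beta>0$. Two distinct walls cross if and only if their roots satisfy $|\langle\beta,\beta'\rangle|<2$. If $\beta,\beta'$ are both positive on one chamber and both negative on another, then $\langle\beta,\beta'\rangle>-2$.

For $x\in\M$ with source $I$ and target $I'$, define
\[
\hat x=w_Ix,\qquad \Pi(x)=\hat x\,\Pi_{I'},\qquad K(x)=\{s\in I\mid\alpha_s\in\Pi(x)\},\qquad \sigma(x)=I\setminus K(x).
\]
Note that $\widehat{x\circ y}=\hat x\hat y$. Let $\Sigma(x)$, respectively $\Sigma^-(x)$, be the set of chambers on which all roots in $\Pi(x)$ are positive, respectively negative. Lemma~\ref{lem:reduced} has two consequences. First, $c\in\Sigma(x)$ if and only if $x\leq w_Ic$, so that $\Sigma(x\vee y)=\Sigma(x)\cap\Sigma(y)$. Second,
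\begin{equation}\label{eq:gallery}
\text{any $c\in\Sigma(x)$ and $c'\in\Sigma^-(x)$ are joined by a minimal gallery through $\hat x$.}
\end{equation}
Finally, the identity $\widehat{x^*}=w_{I'}\hat x^{-1}w_I$ shows that, whenever $x=p\circ y$,
\begin{equation}\label{eq:dual}
\text{the bijection $I'\to\Pi(x)$, $s\mapsto-\hat xw_{I'}\alpha_s$, maps $\sigma(y^*)$ onto $\Pi(x)\setminus\Pi(p)$.}
\end{equation}

\begin{lemma}\label{lem:sector}
Let $x,y\in\M$ have source $I$, and let $K\subseteq I$.
\begin{enumerate}[(a)]
\item Each root in $\Pi(x)\setminus\Pi_I$ is negative and lies outside $\Phi_I$. If $x\neq\one$, then $\sigma(x)\neq\emptyset$.
\item The map $p\mapsto w_K\hat p$ is an order isomorphism from $\{p\leq x\mid K(p)\subseteq K\}$ to the set of special prefixes of $w_K\hat x$.
\item Suppose that $\Sigma(x)$ is the set of chambers on which all roots in some set $B$ are positive. Then $\Pi(x)\subseteq B$. Moreover, $\Pi(x)$ contains each $\kappa\in B$ such that $\langle\kappa,\beta\rangle\leq0$ for all other $\beta\in B$.
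\item If $x\vee y$ exists, then $\sigma(x\wedge y)=\sigma(x)\cap\sigma(y)$ and $\sigma(x\vee y)=\sigma(x)\cup\sigma(y)$.
\item A parabolic subgroup containing the reflections in $\Pi_I\cup\Pi(x)$ is standard and contains $x$.
\end{enumerate}
\end{lemma}

\proof
Let $I'$ be the target of $x$.

(a) The roots $w_I\Pi(x)=x\Pi_{I'}$ are negative. So a root in $\Pi(x)$ is either negative and outside $\Phi_I$, or lies in $\Phi_I^+$. In the second case it is simple, because $\hat x\in{}^IW$. If $\sigma(x)=\emptyset$, then $\Pi(x)=\Pi_I$, since both sets generate groups with $N$ reflections. A right descent of $\hat x$ would then be a right descent of $x$ outside $I'$. Hence $\hat x=e$.

(b) By (a), we have $\rR(w_K\hat p)=\rR(p)$ if and only if $K(p)\subseteq K$. If this holds and $x=p\circ m$, then $w_K\hat x=(w_K\hat p)\circ m$. Conversely, if $w_K\hat x=q\circ m$, then $m$ is a suffix of $x$ in $W$. So $x=p\circ m$ with $q=w_K\hat p$, and $p,m\in\M$ by \eqref{eq:desc}. The same argument with a prefix in place of $x$ shows that the bijection respects the order in both directions.

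(c) The first claim holds because the walls of $\Pi(x)$ are walls of the chamber $\hat x$. For the second, take a generic point $\xi$ in a chamber of $\Sigma(x)$. The point $\xi'=(\xi+s_\kappa\xi)/2$ of the Tits cone lies on the wall of $\kappa$ and on no other wall. It satisfies $\xi'(\beta)\geq\xi(\beta)>0$ for all other $\beta\in B$. Thus a chamber of $\Sigma(x)$ has a panel on the wall of $\kappa$, and so $\kappa\in\Pi(x)$.

(d) If $p\leq x$ and $K=K(p)$, then $\rR(w_K\hat x)=I'$ by the proof of (b) and \eqref{eq:desc}. So $\sigma$ is order-preserving. Let $s\in\sigma(x)\cap\sigma(y)$. By (b) and Lemma~\ref{lem:prefix}, there is a least $p\leq x\vee y$ with $s\in\sigma(p)$. Then $p\leq x\wedge y$, which proves the first equality. The second follows from (c), applied to $x\vee y$ and $B=\Pi(x)\cup\Pi(y)$.

(e) The subgroup is the stabilizer of a point $\xi$ of the Tits cone. As $W_I$ fixes $\xi$, both $\Sigma(\one)$ and $\Sigma^-(\one)$ contain a chamber whose closure contains $\xi$. By \eqref{eq:gallery}, the point $\xi$ lies in the closed fundamental chamber. The same argument applies to $\hat x^{-1}\xi$, so these two points coincide.
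\endproof

\section{Angles}\label{sec:angles}

\subsection{A representation over the $0$-Hecke monoid}

Let $*$ denote the Demazure product. For $x,x'\in\M$ with source $I$, $b\in\M$ and $u\in W_I$, define
\[
c_u(x,b;x')=[\vpar^{N-\ell(u)}]\,f_{\hat x,b,u\hat x'}\in\mathbb{N}.
\]
The polynomial $f_{\hat x,b,u\hat x'}$ is the coefficient of $H_b$ in $H_{\hat x^{-1}}H_uH_{\hat x'}$. Its degree is therefore at most $N-\ell(u)$, and $c_u(x,b;x')=c_{u^{-1}}(x',b^*;x)$. We extend $c_u$ linearly in its middle argument to the based ring.

For $p\leq x$, define $p\backslash x$ by $x=p\circ(p\backslash x)$. For $D\subseteq\sigma(m)$, let $m_D$ be the least prefix of $m$ with $D\subseteq\sigma(m_D)$. It exists by Lemma~\ref{lem:sector}(d).

\begin{proposition}\label{prop:angle}
Let $m=x\wedge x'$.
\begin{enumerate}[(a)]
\item For $D\subseteq I$, the sum $\sum_{u\in W_{I\setminus D}}c_u(x,b;x')$ equals $\gamma(m_D\backslash x,b;m_D\backslash x')$ if $D\subseteq\sigma(m)$, and is zero otherwise. In particular, $\sum_uc_u(x,b;x')=\gamma(x,b;x')$.
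\item $c_{w_I}(x,b;x')=\delta_{b,\,x^*\circ x'}$.
\item $\displaystyle c_u(x,t_bt_{b'};x')=\sum_{z\in\M}\ \sum_{u_1*u_2=u}c_{u_1}(x,b;z)\,c_{u_2}(z,b';x')$.
\item $c_u(x,b;x\circ b)=\delta_{u,\,w_{K(x)}}$.
\end{enumerate}
\end{proposition}

\proof
(a) Put $K=I\setminus D$. Multiplying $H_{\hat x}H_b$ by $H_{w_K}$ on the left and using \eqref{eq:top}, we see that the sum equals $\gamma(w_K\hat x,b;w_K\hat x')$, as in \cite[Proposition 3.1]{HX}. By Lemma~\ref{lem:sector}(b), the element $w_K\hat x$ lies in $\J$ only if $D\subseteq\sigma(x)$, and its least special prefix is then $w_K\widehat{x_D}$. By Lemma~\ref{lem:prefix}, the sum vanishes unless $x_D\leq x'$, and in that case it equals $\gamma(x_D\backslash x,b;x_D\backslash x')$. This is the claim.

(b) This follows from $H_{\hat x^{-1}}H_{w_I}H_{\hat x'}=H_{x^*\circ x'}$.

(c) The $\mathbb{Z}[\vpar^{-1}]$-span $\Lambda$ of the elements $\vpar^{-\ell(u)}H_u$, for $u\in W_I$, is a ring. Its reduction modulo $\vpar^{-1}$ is the monoid ring of $(W_I,*)$. The Hecke algebra of $W$ is a free left module over that of $W_I$, with basis indexed by ${}^IW$. By Lemma~\ref{lem:reduced}, right multiplication by $\vpar^{-N}H_w$ has matrix entries in $\Lambda$, for every $w\in W$. Now reduce the matrix identity
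\[
(\vpar^{-N}H_b)(\vpar^{-N}H_{b'})=\sum_w\vpar^{-N}f_{b,b',w}\,(\vpar^{-N}H_w)
\]
modulo $\vpar^{-1}$. An intermediate index $a\in{}^IW$ contributes only if $\gamma(x,b;w_Ia)\neq0$, and then $w_Ia\in\M$ by \eqref{eq:desc}.

(d) By (a) and \eqref{eq:lead}, exactly one $u$ contributes, and its support is $K(x)$. For $b=\one$, part (c) gives $u*u=u$, so $u=w_{K(x)}$. For general $b$, part (c) then gives $u=w_{K(x)}*u=w_{K(x)}$.
\endproof

If $c_u(x,b;x')\neq0$, we speak of an {\em edge} $x\to x'$ with label $b$ and {\em angle} $u$. The reversed edge has label $b^*$ and angle $u^{-1}$. The angle of a path is the Demazure product of the angles of its edges. By (c), a path with labels $b_1,\dots,b_n$ can be replaced by a single edge with the same endpoints and the same angle, whose label occurs in $t_{b_1}\cdots t_{b_n}$. In particular, by (b),
\begin{equation}\label{eq:straight}
\text{if such a path from $x$ to $x'$ has angle $w_I$, then $t_{x^*\circ x'}$ occurs in $t_{b_1}\cdots t_{b_n}$.}
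\end{equation}

\subsection{Moves}

Let $\gamma^\circ(x,b;x')$ be the sum of the $c_u(x,b;x')$ over all $u$ with $\supp u=I$.

\begin{proposition}\label{prop:moves}
For $x,b\in\M$, we have
\[
t_xt_b=\sum_{x=p\circ\epsilon}\ \sum_{\varphi\in\M}\gamma^\circ(\epsilon,b;\varphi)\,t_{p\circ\varphi}.
\]
\end{proposition}

\proof
Let $m=x\wedge x'$. Inclusion--exclusion and Proposition~\ref{prop:angle}(a) give
\[
\gamma^\circ(x,b;x')=\sum_{p\leq m}\mu(p)\,\gamma(p\backslash x,b;p\backslash x'),\qquad\text{where}\quad \mu(p)=\sum_{D\,:\,m_D=p}(-1)^{|D|}.
\]
For $q\leq m$, we have $\sum_{p\leq q}\mu(p)=\sum_{D\subseteq\sigma(q)}(-1)^{|D|}=\delta_{q,\one}$. So $\mu$ is the M\"obius function of the prefix order, and the claim follows by M\"obius inversion.
\endproof

\begin{definition}
A {\em move} of an atom $y$ is a pair $(\epsilon,\varphi)$ with $\gamma^\circ(\epsilon,y;\varphi)\neq0$. Its {\em weight} is $|\varphi|-|\epsilon|$. A move other than $(\one,y)$ and $(y^*,\one)$ is called {\em inner}. We say that $y$ is {\em free} if it has no inner moves.
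\end{definition}

Weights lie between $-|y|$ and $|y|$. By Proposition~\ref{prop:angle}(b), the moves $(\one,y)$ and $(y^*,\one)$ are the only ones with angle $w_I$. Each has multiplicity one. Hence $y$ is free if and only if, for all composable $x$,
\begin{equation}\label{eq:free}
t_xt_y=\begin{cases}t_{x\circ y}+t_{x'}&\text{if }x=x'\circ y^*;\\ t_{x\circ y}&\text{if $y^*$ is not a suffix of $x$.}\end{cases}
\end{equation}
Reversing edges shows that $y$ is free if and only if $y^*$ is.

\begin{lemma}\label{lem:support}
If $(\epsilon,\varphi)$ is a move of $y$, then $\supp\epsilon$ and $\supp\varphi$ are contained in $\supp y$. In particular, for $T=T(y)$, the atom $y$ is free if and only if $y_T$ is free in $\M(W_T)$.
\end{lemma}

\proof
Run back and forth along an edge $\epsilon\to\varphi$ whose angle has full support. After enough steps the angle of the path is $w_I$. By \eqref{eq:straight}, the element $t_{\epsilon^*\circ\epsilon}$ occurs in a power of $t_yt_{y^*}$. The argument for $\varphi$ is the same, and the last claim follows from \eqref{eq:product}.
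\endproof

The next lemma plays the role of a raising operator.

\begin{lemma}\label{lem:raise}
Let $y$ be an atom. Suppose that there are an edge $w\to\epsilon$ of angle $u\neq w_I$ and an edge $\epsilon\to\varphi$ with label $y$ and angle $u'$, such that $u*u'=w_I$. Then $y$ has a move $(\epsilon',\varphi')$ of weight greater than $|\varphi|-|\epsilon|$, such that $\varphi'$ is a suffix of $w^*\circ\varphi$ but not of $\varphi$.
\end{lemma}

\proof
Let $b$ be the label of the first edge. By Proposition~\ref{prop:angle}(b) and (c),
\[
\gamma(b,y;w^*\circ\varphi)=\sum_z\ \sum_{u_1*u_2=w_I}c_{u_1}(w,b;z)\,c_{u_2}(z,y;\varphi).
\]
The terms with $u_1=w_I$ add up to $\gamma(w^*\backslash b,y;\varphi)$ if $w^*\leq b$, and to zero otherwise. When the left side is expanded by Proposition~\ref{prop:moves}, this is exactly the contribution of the moves $(\epsilon',\varphi')$ for which $\varphi'$ is a suffix of $\varphi$.

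By hypothesis, the right side has a further positive term. So there is a move with $b=p\circ\epsilon'$ and $w^*\circ\varphi=p\circ\varphi'$, for which $\varphi'$ is not a suffix of $\varphi$. Its weight is $|w|+|\varphi|-|b|$. Finally, $|b|<|w|+|\epsilon|$, because $H_b$ occurs in $H_{\hat w^{-1}}H_uH_{\hat\epsilon}$ and $\ell(u)<N$.
\endproof

\section{Squares and ladders}\label{sec:ladders}

\subsection{Squares}

\begin{definition}
A {\em square} on $(y,g)$ is an equality $y\circ g'=g\circ y'$ in $\M$, where $y,y'$ are atoms, $g\neq\one$ and $y\not\leq g$. It is {\em orthogonal} if $T(g)\subseteq T(y)^\perp$.
\end{definition}

The common value $z$ of the two sides is $y\vee g$, because $y'$ is an atom. Since $y\wedge g=\one$, we also have $z^*=y'^*\vee g'^*$. Applying $(-)^*$ therefore gives a square on $(y'^*,g'^*)$, which we call the {\em reverse} square.

Conversely, suppose that $y$ is an atom, that $y\not\leq x\neq\one$ and that $y\vee x$ exists. Choose $g$ maximal such that $x\leq g\leq y\vee x$ and $y\not\leq g$. Then $g\backslash(y\vee x)$ is an atom, so there is a square on $(y,g)$.

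\begin{lemma}\label{lem:square}
Let $y\circ g'=g\circ y'$ be a square.
\begin{enumerate}[(a)]
\item If it is orthogonal, then so is its reverse.
\item If $y$ is affine, then $T(y')=T(y)$.
\end{enumerate}
\end{lemma}

\proof
Put $T=T(y)$ and $z=y\vee g$, and let $I$ be the source of $y$.

(a) By \eqref{eq:product}, we have $z=(y_T,g_{T^\perp})$. So $y'_T=y_T$ and $g'_T=\one$.

(b) By Example~\ref{ex:affine}, the set $\Pi(y)$ is obtained from $\Pi_I$ by replacing one root $\alpha$ by $\alpha'=\alpha-\delta$, where $\delta$ is a positive null vector of $T$. We have $\langle\delta,\alpha_s\rangle\leq0$ for all $s$, with equality exactly for $s\in T\cup T^\perp$. By Lemma~\ref{lem:sector}(d), $\alpha\in\Pi(g)$. By Lemma~\ref{lem:sector}(a), $\langle\delta,\kappa\rangle\geq0$ for all $\kappa\in\Pi(g)$. Hence
\begin{equation}\label{eq:obtuse}
\langle\alpha',\kappa\rangle\leq\langle\alpha,\kappa\rangle\leq0\qquad\text{for all }\kappa\in\Pi(g)\setminus\{\alpha\}.
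\end{equation}
Apply Lemma~\ref{lem:sector}(c) to $z$ and $B=\Pi(g)\cup\{\alpha'\}$. It shows that $\Pi(z)$ contains $\Pi(g)\setminus\{\alpha\}$. As $z\neq g$, it also contains $\alpha'$.

Thus replacing $\alpha$ by $\alpha'$ in $\Pi(g)$ gives a finite Coxeter system with at most $N$ reflections, and no label decreases. The number of reflections of a finite Coxeter system is $\frac12\sum_sh(s)$, where $h(s)$ is the Coxeter number of the component of $s$. Since $2\cos(\pi/h(s))$ is the Perron--Frobenius eigenvalue of that component, this number is strictly increasing in the labels. So the first inequality in \eqref{eq:obtuse} is always an equality.

It follows that $\Pi(g)\subseteq\Phi_{T\cup T^\perp}$, and so $g\in W_{T\cup T^\perp}$ by Lemma~\ref{lem:sector}(e). By \eqref{eq:product}, the $T^\perp$-components of $g$ and $z$ agree. Hence $T(y')\subseteq T$. Equality holds because all proper subsets of $T$ are spherical.
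\endproof

\subsection{Parallel walls}

The following lemma uses a familiar property of the imaginary cone, cf.\ \cite{Dy,Fu}. We call a set of roots {\em connected} if it is not a union of two non-empty mutually orthogonal subsets.

\begin{lemma}\label{lem:parallel}
Let $\beta_1\neq-\beta_2$ be roots with $\langle\beta_1,\beta_2\rangle\leq-2$. Let $\Psi$ be a connected set of roots orthogonal to $\beta_1+\beta_2$, whose reflections generate an infinite group with parabolic closure $P$. Then either $\beta_1,\beta_2$ are orthogonal to all roots of $P$, or $P$ is affine and $\beta_1,\beta_2$ are roots of $P$.
\end{lemma}

\proof
After conjugating and possibly changing both signs, we may assume that $\beta_1,\beta_2>0$. There are only finitely many positive roots of bounded height, so we may also assume that $\zeta=\beta_1+\beta_2$ has minimal height among such conjugates. If $\langle\zeta,\alpha_s\rangle>0$, then $\alpha_s\neq\beta_1,\beta_2$, and applying $s$ lowers the height. Thus $\langle\zeta,\alpha_s\rangle\leq0$ for all $s\in S$.

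Let $Z$ be the set of $s$ for which equality holds, and let $T$ be the support of $\zeta$, which is connected. Then $Z\subseteq T\cup T^\perp$, and $\Psi\subseteq\Phi_{Z_0}$ for a non-spherical component $Z_0$ of $Z$. If $Z_0\subseteq T^\perp$, we are in the first case.

Otherwise $Z_0\subseteq T$. The part $\zeta_0$ of $\zeta$ supported on $Z_0$ has positive coefficients and satisfies $\langle\zeta_0,\alpha_s\rangle\geq0$ for $s\in Z_0$. By Vinberg's trichotomy \cite[Theorem 4.3]{Ka}, the set $Z_0$ is affine and all these pairings vanish. So $Z_0$ has no neighbour in $T\setminus Z_0$. It follows that $Z_0=T$ and $P=W_T$.
\endproof

We need two further facts. The size of a set of pairwise crossing walls is bounded \cite{NR}. If $T$ is connected and not spherical, then the normalizer of $W_T$ is $W_{T\cup T^\perp}$ \cite{De}.

\subsection{Ladders}

A {\em ladder} is an infinite sequence of squares $y_j\circ g_j'=g_j\circ y_{j+1}$, for $j\geq0$.

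\begin{proposition}\label{prop:ladder}
In every ladder there is an $n$ such that either the $n$-th square is orthogonal, or $y_n$ is affine and $T(g_n)\subseteq T(y_n)\cup T(y_n)^\perp$.
\end{proposition}

\proof
Put $p_n=g_0\circ\dots\circ g_{n-1}$ and $q_n=p_n\circ y_n$. Then $q_{n+1}=q_n\vee p_{n+1}$. This implies $q_n\not\leq p_m$ for $n\leq m$, since otherwise we would get $q_m\leq p_m$ by induction. Lemma~\ref{lem:sector}(d), applied at the source and, via \eqref{eq:dual}, at the target of $y_n$, now gives
\[
\Pi(p_n)\setminus\Pi(q_n)\subseteq\Pi(p_m)\quad(m\geq n),\qquad\qquad \emptyset\neq\Pi(q_n)\setminus\Pi(p_n)\subseteq\Pi(q_0).
\]
So only finitely many roots ever occur in these two differences.

We pass to an infinite set of indices $n$ for which
\[
\Pi(p_n)=A\sqcup\{\beta_{n,1},\dots,\beta_{n,r}\},\qquad\Pi(q_n)=A'\sqcup\{\beta_{n,1},\dots,\beta_{n,r}\},
\]
where $A$ and $A'$ do not depend on $n$ and each sequence $(\beta_{n,i})_n$ is injective. A root in $A\cup A'$ lies in a common simple system with $\beta_{n,i}$. Their pairing therefore takes only finitely many values, and we may assume that it is independent of $n$.

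For $n<m$, the roots $\beta_{n,i}$ and $\beta_{m,i}$ are both negative on $w_I$, where $I$ is the source of $y_0$, and both positive on $\hat q_m$. By Ramsey's theorem and the bound on crossing walls, we may assume that
\[
\langle\beta_{n,i},\beta_{m,i}\rangle\geq2\qquad\text{for all $i$ and all }n<m .
\]

Choose $\alpha\in A'\setminus A$, and let $\Psi$ be the connected component of $A\cup A'$ containing $\alpha$. We claim that $\Psi$ generates an infinite group. If not, then $A\cup\{\alpha\}$ also generates a finite group. This set is linearly independent by Lemma~\ref{lem:sector}(a). So there is a chamber $c$ on which $\alpha$ is positive and all roots in $A$ are negative. Only finitely many walls separate $c$ from $w_I$, so $c\in\Sigma^-(p_n)$ for large $n$. But $\alpha$ is positive on $c$ and on $\hat q_n\in\Sigma(p_n)$, and negative on $\hat p_n$. This contradicts \eqref{eq:gallery} and proves the claim.

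Let $P$ be the parabolic closure of the group generated by $\Psi$. It is infinite and irreducible. Fix $n<m$ and apply Lemma~\ref{lem:parallel} to the pairs $(\beta_{n,i},-\beta_{m,i})$. Each of these pairs is orthogonal to $P$, unless $P$ is affine and the pair belongs to $P$. The roots of $A\cup A'$ outside $\Psi$ are orthogonal to $\Psi$. Hence all reflections in $\Pi(p_n)\cup\Pi(q_n)\cup\Pi(p_m)$ lie in the normalizer of $P$, which is a parabolic subgroup.

Conjugate by $\hat p_n^{-1}$ and apply Lemma~\ref{lem:sector}(e). The group $P$ becomes a standard parabolic subgroup $W_T$, and both $y_n$ and $G=g_n\circ\dots\circ g_{m-1}$ lie in $W_{T\cup T^\perp}$. The conjugate of $\Psi$ is supported on $\supp y_n$, so $T\subseteq T(y_n)$. As $T(y_n)$ is connected, we get $T=T(y_n)$. This proves the proposition if $T$ is affine. Otherwise all $\beta_{n,i}$ and $\beta_{m,i}$ are orthogonal to $P$, so $\sigma(G)\cap T=\emptyset$. Then $G_T=\one$, and the $n$-th square is orthogonal.
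\endproof

\section{The multiplication rule}\label{sec:rule}

\subsection{Atoms with an infinite label}

\begin{proposition}\label{prop:tree}
If $T(y)$ contains $s,t$ with $m_{st}=\infty$, then the atom $y$ is free.
\end{proposition}

\proof
By Lemma~\ref{lem:support}, we may assume that $S=T(y)$. Let $I$ and $I'$ be the source and target of $y$. The group $W$ is the amalgam of $W_{S\setminus s}$ and $W_{S\setminus t}$ over $W_{S\setminus\{s,t\}}$. By Lemma~\ref{lem:sector}(e), the finite groups $W_I$ and $yW_{I'}y^{-1}$ have disjoint fixed subtrees in the Bass--Serre tree. Let $E$ be an edge on the shortest path between these subtrees. We view $E$ as a coset, that is, as a set of chambers.

The chambers outside $E$ fall into a left and a right side, where $W_I$ avoids the right side and $yW_{I'}$ avoids the left. Every gallery from one side to the other meets $E$, and the stabilizer $W_E$ preserves both sides. If a reflection does not lie in $W_E$, then one of its half-spaces misses $E$, and so lies on one side.

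Choose $s_1\in I$ and $s_2\in I'$ with $s_1\notin W_E$ and $ys_2y^{-1}\notin W_E$. Since $W_I\cap yW_{I'}y^{-1}\subseteq W_E$, we have $\rR(s_1y)=I'$ and $\rL(ys_2)=I$. Fix a reduced expression for $y$ which starts with $s_1$ and ends with $s_2$. Its gallery visits $E$ at some moment after the first step and before the last one.

Expand $H_xH_y$ along this expression. Each term corresponds to a sequence of chambers starting at $x^{-1}$, formed as follows. At each wall of the gallery, the current chamber is either kept or reflected in that wall. Reflection is allowed only from the half-space containing $y$ into the one containing $e$, and it contributes a factor $\vpar-\vpar^{-1}$.

We claim that no term reflects at both the first and the last wall. Otherwise, consider the last reflection outside $W_E$ used before the visit to $E$, and the first one used after it. The former puts the chamber on the left side. The reflections in between keep it there. The latter requires it to be on the right side, a contradiction. Therefore
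\[
\gamma(x,y;x')\leq\gamma(xs_1,s_1y;x')+\gamma(x,ys_2;x's_2).
\]
As $y$ is an atom, each of $s_1y$ and $ys_2$ has only one special prefix. By Lemma~\ref{lem:prefix} and \eqref{eq:sym}, the right side equals $\delta_{x,\,x'\circ y^*}+\delta_{x',\,x\circ y}$. This proves \eqref{eq:free}.
\endproof

\subsection{Atoms with finite labels}

Call a spherical subset {\em good} if each of its components has rank two or has a central longest element. These are the subsets allowed in $(*)$.

\begin{lemma}\label{lem:good}
Let $I$ be good and $u,u'\in W_I\setminus\{w_I\}$. Suppose that either $u'=u^{-1}$ and $\supp u=I$, or $u=w_K$ and $u'=w_{K'}$ with $K\cup K'=I$. Then some alternating product $a=\dots*u'*u*u'$ satisfies $a\neq w_I$ and $a*u=w_I$.
\end{lemma}

\proof
Let $a_n$ and $a_n'$ be the alternating products of $n$ factors ending in $u$ and $u'$, respectively. Both equal $w_I$ for large $n$. It suffices to show that $a_n=w_I$ if and only if $a_n'=w_I$, for $n\geq2$. We can then take $a=a'_{n-1}$, where $n$ is minimal with $a_n=w_I$. This equivalence can be checked on each component.

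In rank two, the two products have the same length. Suppose that $w_I$ is central. We have $x*y=w_I$ if and only if $x^{-1}w_I\preceq y$, and $y*x=w_I$ if and only if $w_Ix^{-1}\preceq y$. So the property of having product $w_I$ is invariant under cyclic rotation of the factors. This settles even $n$. For odd $n$, we have $a_n'=a_n^{-1}$ in the first case. In the second case, rotation and idempotence of $u$ and $u'$ reduce the claim to $n-1$.
\endproof

\begin{proposition}\label{prop:good}
Suppose that all special subsets of $S$ are good. Then every atom is free or affine.
\end{proposition}

\proof
Call an atom $y$ {\em mobile} if there is a non-orthogonal square on some pair $(y,g)$. To show that $y$ is mobile, it suffices to find $x$ such that $y\vee x$ exists, $y\not\leq x$ and $T(x)\not\subseteq T(y)^\perp$.

{\bf Claim 1:} If $y$ is not free, then $y$ and $y^*$ are mobile.

Choose an inner move $(\epsilon,\varphi)$ of maximal weight. It gives an edge $\epsilon\to\varphi$ whose angle $u\neq w_I$ has full support. By Lemma~\ref{lem:good}, running back and forth along this edge produces an edge $w\to\epsilon$ of angle $a\neq w_I$ with $a*u=w_I$. Lemma~\ref{lem:raise} yields a move of larger weight, which can only be $(\one,y)$. So $y$ is a suffix of $w^*\circ\varphi$ but not of $\varphi$. In other words, $y^*\vee\varphi^*$ exists and $y^*\not\leq\varphi^*$.

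We have $\varphi\neq\one$, because the move is inner. By Lemma~\ref{lem:support}, $\emptyset\neq T(\varphi)\subseteq T(y)$. Thus $y^*$ is mobile. The same argument applies with $y^*$ in place of $y$.

{\bf Claim 2:} If $y^*$ is mobile, then so is $y$.

By Claim 1, we may assume that $y$ is free. Reversing a non-orthogonal square on $(y^*,x^*)$, we obtain
\[
h=h_1\circ y=h_2\circ x,\qquad h_1,h_2\neq\one,\qquad h_1\wedge h_2=\one .
\]
By Lemma~\ref{lem:sector}, the sets $K_i=K(h_i)$ are proper subsets of the source $I$ of $h$, and $K_1\cup K_2=I$. By Proposition~\ref{prop:angle}(d), there are edges between $h$ and $h_i$ of angle $w_{K_i}$. By Lemma~\ref{lem:good}, a path which alternately visits $h_1$ and $h_2$ gives an edge $h\to h$ of angle $a\neq w_I$ with $a*w_{K_1}=w_I$.

Apply Lemma~\ref{lem:raise} to this edge followed by the edge $h\to h_1$ with label $y^*$. It yields a move of $y^*$ of weight greater than $-|y|$. Since $y^*$ is free, this move is $(\one,y^*)$. So $y\vee h_1^*$ exists and $y\not\leq h_1^*$.

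It remains to see that $T(h_1)\not\subseteq T^\perp$, where $T=T(y)$. Otherwise $h\in W_{T\cup T^\perp}$ and $h_T=y_T$. As $y$ is not a suffix of $x$, this forces $x_T=\one$, and the original square is orthogonal. This contradiction proves Claim 2.

Now let $y_0$ be an atom which is not free. It is mobile by Claim 1. Given a mobile atom $y_j$, choose a non-orthogonal square $y_j\circ g_j'=g_j\circ y_{j+1}$. By Lemma~\ref{lem:square}(a), its reverse is not orthogonal either. So $y_{j+1}^*$ is mobile, and hence so is $y_{j+1}$ by Claim 2. We obtain a ladder with no orthogonal square. By Proposition~\ref{prop:ladder}, some $y_n$ is affine. Lemma~\ref{lem:square}(b), applied to the reverse squares, shows that $y_0$ is affine.
\endproof

Lemma~\ref{lem:support} and Propositions~\ref{prop:tree} and~\ref{prop:good} give the following.

\begin{corollary}\label{cor:free}
If $(*)$ holds, then every atom which is not affine is free.
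\end{corollary}

\subsection{Relations between atoms}

For the rest of the paper, we assume $(*)$. We use it only through Corollary~\ref{cor:free}.

\begin{proposition}\label{prop:commute}
Let $f\neq g$ be atoms such that $h=f\vee g$ exists. Then either $T(f)=T(g)$ is affine, or $T(g)\subseteq T(f)^\perp$.
\end{proposition}

\proof
Suppose that the first alternative fails. A term of $t_{f^*}t_g$ other than $t_{f^*\circ g}$ would come from a move $(f^*,\varphi)$ of $g$. This is impossible if $g$ is free. It is also impossible if $g$ is affine, by Lemma~\ref{lem:support}. So
\begin{equation}\label{eq:single}
t_{f^*}t_g=t_{f^*\circ g},
\end{equation}
and every edge $f\to g$ has angle $w_I$. The path $f\to h\to g$ then shows that $w_{K(f)}*w_{K(g)}=w_I$.

Choose a maximal prefix $h_1$ of $h$ with $g\leq h_1$ and $f\not\leq h_1$, and a maximal prefix $h_2$ with $f\leq h_2$ and $g\not\leq h_2$. Then $h=h_1\circ a=h_2\circ b$ for atoms $a,b$. By Lemma~\ref{lem:sector}(d), we have $\sigma(h)=\sigma(f)\sqcup\sigma(g)$, $\sigma(h_1)=\sigma(g)$ and $\sigma(h_2)=\sigma(f)$. So the path $h\to h_2\to h\to h_1\to h$ has angle $w_I$. By \eqref{eq:straight}, the element $t_{h^*\circ h}$ occurs in $t_{b^*}t_bt_{a^*}t_a$. Hence $|h|\leq|a|+|b|$.

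We also get $h_1\wedge h_2=\one$, that is, $h^*=a^*\vee b^*$. The first alternative fails for $a^*,b^*$ too, since otherwise $T(h)$ would be affine. Applying the previous paragraph to $a^*,b^*$, with the maximal prefixes $(f\backslash h)^*$ and $(g\backslash h)^*$ of $h^*$, gives $|h|\leq|f|+|g|$. Since $|f|+|b|\leq|h|$ and $|g|+|a|\leq|h|$, it follows that
\[
h=f\circ b=g\circ a .
\]
By \eqref{eq:straight}, the element $t_{f^*\circ g}$ occurs in $t_bt_{a^*}$. By the analogue of \eqref{eq:single}, this product is $t_{b\circ a^*}$. Therefore
\[
a\circ b^*=g^*\circ f .
\]

We check that $a\neq g^*$. Otherwise $b=f^*$, and $t_ft_{f^*}$ and $t_gt_{g^*}$ share the two terms $t_{\one}$ and $t_h$. By \eqref{eq:sym} and associativity, the squares of the coefficients of $t_{f^*}t_g$ would then add up to at least two, contradicting \eqref{eq:single}.

The two displayed equalities are thus squares, and repeating them alternately gives a ladder. By Proposition~\ref{prop:ladder}, one of the two alternatives holds for the pair $T(f),T(g)$ or for the pair $T(a),T(g)$. In the latter case, $h=g\circ a$ and \eqref{eq:product} give $T(f)=T(a)$. This completes the proof.
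\endproof

\subsection{Normal forms}\label{sec:normal}

We attach the following categories, called {\em factors}, to an active subset $T$, which we call their {\em support}.
\begin{itemize}
\item If $T$ is affine, there is one factor, namely $\M(W_T)$.
\item Otherwise there is one factor for each set $\{y,y^*\}$ of atoms of $\M(W_T)$ with $\supp y=T$. Its arrows are the alternating composites of $y$ and $y^*$. It has one object if $y=y^*$. If $y\neq y^*$, it has two objects, the source and the target of $y$, which we keep distinct even when they are the same subset.
\end{itemize}
By \eqref{eq:free}, each factor spans a based ring. In the second case, this ring has the fusion rules of $\mathrm{SL}(2)$.

A {\em letter} from a special subset $I$ to a special subset $I'$ is an arrow $x$ of a factor from $I\cap T$ to $I'\cap T$, where $I\setminus T=I'\setminus T\subseteq T^\perp$. We identify it with $xw_{I\setminus T}\in\M$. Two adjacent letters with orthogonal supports can be {\em swapped}, by \eqref{eq:product}. A composable word is {\em reduced} if it has no identity letter and no sequence of swaps makes two letters adjacent which are composable in one factor.

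\begin{theorem}\label{thm:ring}
Assume $(*)$. Every $x\in\M$ is the composite of a reduced word $x_1,\dots,x_n$, which is unique up to swaps. Moreover,
\[
t_x=t_{x_1}\cdots t_{x_n}.
\]
\end{theorem}

\proof
By induction on $|x|$, any two factorizations of $x$ into atoms are connected by the relations between the factorizations of joins of two atoms. By Proposition~\ref{prop:commute}, each such relation is either a swap or a relation in an affine factor. So $\M$ is obtained from the factors by imposing the swaps and nothing else. The first claim is now the usual normal form for graph products \cite{Gr}. No cancellation occurs here, since lengths add.

For the second claim, let $p=x_1\circ\dots\circ x_{n-1}$. Let $z$ be an arrow of the factor of $x_n$ with the same source as $x_n$. Let $y$ be an atom of that factor which is composable with $z$, and let $(\epsilon,\varphi)$ be a move of $y$. Then $\epsilon$ is an arrow of the same factor, by Lemma~\ref{lem:support} or Corollary~\ref{cor:free}. By the normal form, if $\epsilon$ is a suffix of $p\circ z$, then it is a suffix of $z$. Proposition~\ref{prop:moves} now shows that the linear map $t_z\mapsto t_{p\circ z}$ commutes with right multiplication by $t_y$.

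By \eqref{eq:lead}, the element $t_{x_n}$ is a linear combination of products of such $t_y$. Hence $t_pt_{x_n}=t_{p\circ x_n}$, and the claim follows by induction on $n$.
\endproof

This determines all products $t_xt_{x'}$ with $x,x'\in\M$. One concatenates the two words, multiplies adjacent letters inside their factor, and repeats until all words are reduced.

\section{The asymptotic bicategory}\label{sec:cat}

\subsection{Reduction to special subsets}

We work with Soergel bimodules over $\mathbb{C}$, for the complexification of the realization used in \cite{EW1}, whose Cartan matrix is $(-2\cos(\pi/m_{st}))$. The asymptotic bicategory $\cA_\J$ has the left cells in $\J$ as objects. It is locally semisimple and pivotal. Its simple $1$-morphisms $\rA_x$, for $x\in\J$, multiply like the $t_x$. See \cite[18.15]{Lu}, \cite[Section 5]{EW2} and \cite{MMV}. We compose $1$-morphisms from left to right.

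Let $\cA=\cA(W)$ be the full subbicategory on the left cells of the $w_I$, for $I$ special. Its simple $1$-morphisms are indexed by $\M$.

\begin{lemma}\label{lem:skeleton}
The inclusion $\cA\to\cA_\J$ is a biequivalence. In particular, for each diagonal $H$-cell $\cH\subseteq\J$, the monoidal category $\cA_\cH$ is equivalent to some $\cA(I,I)$.
\end{lemma}

\proof
Let $p$ be the least special prefix of $w\in\J$. It lies in the right cell of $w$, and in the left cell of $w_I$ for $I=\rR(p)$. By Lemma~\ref{lem:prefix}, the product $t_pt_{p^{-1}}$ is a single basis element. So is $t_{p^{-1}}t_p$, since by \eqref{eq:sym} the two products have the same sum of squared coefficients. Each of them contains a Duflo involution. Hence $\rA_p$ is an equivalence.
\endproof

\subsection{The factors}

Each factor from Section~\ref{sec:normal} determines a locally semisimple bicategory $\cF$. Its $1$-morphisms are the direct sums of the corresponding $\rA_x$ in $\cA(W_T)$. These bicategories are known.

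If $T$ is affine, let $G_T$ be the simply connected complex simple group whose root lattice is the translation lattice of $W_T$. By the geometric Satake equivalence \cite{MV}, see also \cite{Be,El}, the bicategory $\cA(W_T)$ is $\Rep(G_T)$, split according to central characters. Its objects form a torsor over the characters of the centre. The $1$-morphisms between two objects are the representations whose central character is their difference.

If $T$ is not affine, the cups and caps of $\rA_y$ define a functor from a Temperley--Lieb category to $\cF$, with one colour if $y=y^*$ and two colours otherwise. The simple $1$-morphisms of $\cF$ have non-zero dimensions, so all Jones--Wenzl projectors exist. Both sides are then semisimple with the same fusion rules, and the functor is an equivalence, as in \cite{KW}. Here Temperley--Lieb categories are taken to be additive and idempotent complete.

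\subsection{The graph product}

We now allow a letter to be any $1$-morphism of one of the bicategories $\cF$.

\begin{definition}
The {\em graph product} $\cG$ is the additive closure of the following linear $2$-category. Its objects are the special subsets, and its $1$-morphisms are the composable words. Its $2$-morphisms are generated by
\begin{itemize}
\item the $2$-morphisms of the factors, isomorphisms merging two letters which are composable in one factor, and isomorphisms deleting an identity letter;
\item crossings $XY\to YX$, for letters $X,Y$ with orthogonal supports.
\end{itemize}
The generators of the first kind are required to define a linear pseudofunctor from each factor, for each choice of $I\setminus T$. The crossings are required to be natural with respect to these generators, to square to the identity, and to satisfy the braid relation for three pairwise orthogonal supports.
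\end{definition}

For orthogonal subsets $T,T'\subseteq S$, Soergel bimodules for $W_T$ and for $W_{T'}$ commute through canonical natural isomorphisms. These are compatible with tensor products and satisfy the relations of the symmetric group. They preserve degrees, so they descend to the asymptotic bicategories. Sending a letter $X$ to $X\boxtimes\rA_{w_{I\setminus T}}$ therefore defines a pseudofunctor $\Xi\colon\cG\to\cA$.

\begin{theorem}\label{thm:main}
Let $(W,S)$ be a Coxeter system of finite rank satisfying $(*)$. Then $\Xi$ is a biequivalence. Thus $\cA_\J$ is biequivalent to the graph product of the bicategories given by $\Rep(G_T)$, for the active subsets $T$ of affine type, and of Temperley--Lieb categories, one for each set $\{y,y^*\}$ of atoms of full support in $\M(W_T)$, for the remaining active subsets $T$.
\end{theorem}

\proof
Fix a source $I$. Let $\cR$ be the subcategory of $\coprod_{I'}\cG(I,I')$ whose objects are the direct sums of reduced words in simple letters, and whose morphisms are the matrices of linear combinations of composites of crossings. Letters of one factor never cross each other. So the relations of the symmetric group imply that there is at most one composite of crossings between two given reduced words. By Theorem~\ref{thm:ring}, $\Xi$ restricts to an equivalence from $\cR$ to $\coprod_{I'}\cA(I,I')$. It remains to show that $\cR$ is full and dense.

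Let $w$ be a reduced word and $X$ a letter composable with $w$. Using crossings, write $w\cong w'Z$, where $Z$ is the letter of $w$ which can be moved to the end and is composable with $X$ in its factor. If there is no such letter, let $Z$ be an identity. Decomposing $ZX$ into simples in that factor gives an isomorphism from $wX$ to an object of $\cR$. Two choices of decomposition differ by an isomorphism in $\cR$. By naturality of the crossings, these isomorphisms carry $\phi X$ into $\cR$ for every morphism $\phi$ in $\cR$.

Proceeding from left to right, we obtain an isomorphism $\theta_v$ from every word $v$ to an object of $\cR$. It is unique up to isomorphisms in $\cR$, and it lies in $\cR$ if $v$ is reduced. This proves density.

For fullness, it suffices to show that the isomorphisms $\theta$ carry every $2$-morphism $v\phi v'$, with $\phi$ a generator or its inverse, into $\cR$. By the above, we may assume that $v'$ is empty and that $v$ is reduced. If $\phi$ is of the first kind, write $v\cong w'Z$ as before. Then $Z\phi$ is a $2$-morphism of a semisimple factor, so it becomes a matrix of scalars. If $\phi\colon XY\to YX$ is a crossing, write $v\cong w'ZZ'$, with $Z$ and $Z'$ in the factors of $X$ and $Y$. We can use the same decompositions of $ZX$ and $Z'Y$ in the source and in the target. By naturality, $v\phi$ then becomes a direct sum of crossings.

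The last statement follows from Lemma~\ref{lem:skeleton}.
\endproof

\begin{remark}\label{rem:birep}
By Theorem~\ref{thm:main}, a birepresentation of $\cA_\J$ amounts to a category $\mathbf{M}(I)$ for each special subset $I$, actions of the factors on these categories, and compatible crossings between the actions of orthogonal factors. No other compatibility has to be checked.
\end{remark}

\section{Hyperbolic and universal Coxeter groups}\label{sec:ex}

We first verify $(*)$ for the groups listed in the introduction. In an even or two-dimensional Coxeter group, every connected spherical subset has rank at most two. In a graph product of finite and affine Coxeter groups, every connected subset with finite labels is spherical or affine. In the compact hyperbolic simplex groups of rank four and five, the special subsets have type $B_3$, $H_3$, $F_4$ or $H_4$. The group $E_{10}$ is treated in Example~\ref{ex:E10}.

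\begin{corollary}\label{cor:hyp}
Let $W$ be word hyperbolic and satisfy $(*)$. Then $\cA_\J$ is biequivalent to a free product of Temperley--Lieb categories over the set of special subsets.
\end{corollary}

\proof
By \cite{Mo}, there is no affine subset of rank at least three and no pair of orthogonal non-spherical subsets. So there are no crossings. An affine factor of rank two is itself a two-coloured Temperley--Lieb category.
\endproof

In this case, the actions of the factors in Remark~\ref{rem:birep} can be chosen independently. For semisimple birepresentations, each of them is described by a graph with bilinear forms, as in \cite{EO}.

\begin{example}\label{ex:E10}
In type $E_{10}$, the only special subset has type $E_8\times A_1$, and $N=121$. It is good, and all proper connected subsets are spherical or affine, so $(*)$ holds. The subset $\widehat{E}_8$ is not active, since it reaches only $120$ reflections and commutes with no other generator. So $\cA_\J$ is a free product of Temperley--Lieb categories, and $\Rep(E_8)$ does not appear as a factor.
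\end{example}

\begin{example}
Let $W$ have rank $n\geq4$, with all labels equal to $3$. The special subsets are the $\binom n2$ pairs. The bicategory $\cA_\J$ is the free product, over these objects, of $\binom n3$ copies of the three-object version of $\Rep(\mathrm{SL}(3,\mathbb{C}))$ and of Temperley--Lieb categories.
\end{example}

Finally, let $W$ be a universal Coxeter group. Then $N=1$, the special subsets are the singletons, and the atoms are the products $st$ with $s\neq t$. There is one factor for each pair $\{s,t\}$, namely the two-coloured version of $\Rep(\mathrm{SL}(2,\mathbb{C}))$. The free product of these factors is the idempotent completion of the multicoloured Temperley--Lieb $2$-category of \cite{EL} at the classical parameter. This confirms the conjecture in the last section of \cite{MMV}.

\begin{thebibliography}{MMMTZ}

\bibitem[Be]{Be} R.~Bezrukavnikov, On tensor categories attached to cells in affine Weyl groups, Adv. Stud. Pure Math. 40 (2004).

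\bibitem[BO]{BO} R.~Bezrukavnikov, V.~Ostrik, On tensor categories attached to cells in affine Weyl groups II, Adv. Stud. Pure Math. 40 (2004).

\bibitem[Ca]{Ca} P.-E.~Caprace, Conjugacy of $2$-spherical subgroups of Coxeter groups and parallel walls, Algebr. Geom. Topol. 6 (2006).

\bibitem[CH]{CH} X.~Chen, H.~Hu, Boundedness of Lusztig's $a$-function for Coxeter groups of finite rank, Invent. Math. (2026), arXiv:2503.06432.

\bibitem[De]{De} V.~Deodhar, On the root system of a Coxeter group, Comm. Algebra 10 (1982).

\bibitem[Dy]{Dy} M.~Dyer, Imaginary cone and reflection subgroups of Coxeter groups, Dissertationes Math. 545 (2019).

\bibitem[El]{El} B.~Elias, Quantum Satake in type $A$. Part I, J. Comb. Algebra 1 (2017).

\bibitem[EL]{EL} B.~Elias, N.~Libedinsky, Indecomposable Soergel bimodules for universal Coxeter groups, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[EW1]{EW1} B.~Elias, G.~Williamson, The Hodge theory of Soergel bimodules, Ann. of Math. 180 (2014).

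\bibitem[EW2]{EW2} B.~Elias, G.~Williamson, Relative hard Lefschetz for Soergel bimodules, J. Eur. Math. Soc. 23 (2021).

\bibitem[EO]{EO} P.~Etingof, V.~Ostrik, Module categories over representations of $SL_q(2)$ and graphs, Math. Res. Lett. 11 (2004).

\bibitem[Fu]{Fu} X.~Fu, Coxeter groups, imaginary cones and dominance, Pacific J. Math. 262 (2013).

\bibitem[Gr]{Gr} E.~Green, Graph products of groups, Ph.D. thesis, University of Leeds, 1990.

\bibitem[HX]{HX} J.~Hu, S.~Xue, The optimal bound of Lusztig's $a$-functions for Coxeter groups of finite rank, arXiv:2612.49527.

\bibitem[Ka]{Ka} V.~Kac, Infinite dimensional Lie algebras, third edition, Cambridge University Press, 1990.

\bibitem[KW]{KW} D.~Kazhdan, H.~Wenzl, Reconstructing monoidal categories, Adv. Soviet Math. 16 (1993).

\bibitem[Li]{Li} P.~Littelmann, Paths and root operators in representation theory, Ann. of Math. 142 (1995).

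\bibitem[Lu]{Lu} G.~Lusztig, Hecke algebras with unequal parameters, revised version, arXiv:math/0208154v2.

\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang, Simple transitive $2$-representations of Soergel bimodules for finite Coxeter types, Proc. Lond. Math. Soc. 126 (2023).

\bibitem[MMV]{MMV} M.~Mackaay, V.~Miemietz, P.~Vaz, Almost finitary birepresentation theory and applications to affine Soergel bimodules, arXiv:2604.20604.

\bibitem[MV]{MV} I.~Mirkovi\'c, K.~Vilonen, Geometric Langlands duality and representations of algebraic groups over commutative rings, Ann. of Math. 166 (2007).

\bibitem[Mo]{Mo} G.~Moussong, Hyperbolic Coxeter groups, Ph.D. thesis, Ohio State University, 1988.

\bibitem[NR]{NR} G.~Niblo, L.~Reeves, Coxeter groups act on CAT(0) cube complexes, J. Group Theory 6 (2003).

\bibitem[PR]{PR} H.~Pittie, A.~Ram, A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle, Electron. Res. Announc. Amer. Math. Soc. 5 (1999).

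\bibitem[Xi]{Xi} N.~Xi, The based ring of the lowest two-sided cell of an affine Weyl group, J. Algebra 134 (1990).

\bibitem[Xie]{Xie} X.~Xie, The lowest two-sided cell of a Coxeter group with complete graph, J. Algebra 489 (2017).

\bibitem[Xu]{Xu} T.~Xu, On the subregular $J$-rings of Coxeter systems, Algebr. Represent. Theory 22 (2019).

\end{thebibliography}

\end{document}
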